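\documentclass[aps,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dimensional shift for a fluid in a random porous matrix.\\
Exact inequalities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without replicas or closure approximations, that the pair
correlations of an attractive lattice gas in a quenched random matrix are
bounded by its adsorption isotherm. At any critical point without
hole-particle symmetry we obtain $2-\eta\le d(\delta-1)/(2\delta)$ and
$\overline{\eta}\le 2\eta$. The non-classical exponents of the mean-spherical
approximation saturate both bounds. For short-range forces, mean-field
exponents are therefore impossible below six dimensions. Bulk Ising behavior is
excluded for $d=3,4,5$, and condensation for $d=2$. The first inequality is
also proved for the random-field Ising model (RFIM).
\end{abstract}
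\pacs{05.70.Fh, 61.20.Gy, 64.60.Fr}
\maketitle

Experiments on helium and on binary mixtures confined in gels and porous
glasses \cite{exp} have not decided whether these systems have the critical
behavior of the random-field Ising model (RFIM), as Brochard and de Gennes
proposed \cite{BdG}, largely because equilibrium is so hard to reach. The
microscopic evidence is approximate or numerical. Pitard, Rosinberg, Stell and
Tarjus \cite{PRST} solved a lattice model in the mean-spherical approximation
(MSA). They found the exponents of the random-field spherical model, with the
dimension shifted from $d$ to $d-2$, even for a matrix that does not attract
the fluid. Simulations \cite{VBL} and the hierarchical reference theory
\cite{TRKT} have since pointed to RFIM universality, the latter under the
assumption that the effective random field does not vanish by accident. In this
letter we treat the lattice model of Ref.~\cite{PRST} without approximation. We
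show that the random field is always present unless hole-particle symmetry
forbids it, and that the dimensional shift holds exactly in the form of
inequalities, which the MSA turns into equalities.

In the quenched-annealed description \cite{MG}, a fluid (species 1)
equilibrates among frozen matrix particles (species 0). The replica
Ornstein-Zernike equations \cite{GS} relate the blocked part $h_b$ and the
connected part $h_c$ of the fluid-fluid correlation function by
\begin{equation}
\hat h_b(k)=\Gamma(k)\,[1+\rho_1\hat h_c(k)]^2,\qquad
\Gamma=\hat c_b+\frac{\rho_0\,\hat c_{01}^{\,2}}{1-\rho_0\hat c_{00}},
\label{roz}
\end{equation}
where the $c$'s are direct correlation functions. Thus $\Gamma(0)$ acts as the
variance of a random field. If $h_c\sim r^{-d+2-\eta}$ and
$h_b\sim r^{-d+4-\overline\eta}$ at the critical point, the relation
$\overline\eta=2\eta$ of Ref.~\cite{PRST} follows when $\Gamma(0)$ stays finite
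and nonzero. Finiteness cannot be expected in general, since
renormalization-group and numerical studies of the RFIM give
$\overline\eta<2\eta$ \cite{TBT}. The other exponents of Ref.~\cite{PRST}
depend on the closure. We shall use Eq.~(\ref{roz}) only to interpret our
results.

We work on a periodic hypercubic lattice of large odd side $\ell$ in dimension
$d\ge2$, with the nearest-image convention. Each site $x$ independently holds a
matrix particle ($\omega_x=1$) with probability $\rho_0\in(0,1)$ and is
otherwise a pore ($\omega_x=0$). The fluid occupation numbers $n_x=0,1$ vanish
on the matrix and have the weight
\begin{equation}
\exp\Big[\sum_{\{x,z\}}J(x-z)n_xn_z+\sum_{x,z}K(x-z)n_x\omega_z
+\mu\sum_x n_x\Big].
\end{equation}
Here $\mu$ is the chemical potential in units of $k_BT$, and
$J=-w_{11}/k_BT$ and $K=-w_{01}/k_BT$ are even functions that vanish at the
origin. We allow two kinds of potentials. In the short-range case, $J\ge0$ has
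finite range $R$ in the maximum norm and is positive between nearest neighbors
(n.n.), and $K$ vanishes wherever $J$ does. In the long-range case, $J(r)$ lies
between two positive multiples of $|r|^{-d-\sigma}$ with $\sigma>0$, and
$K(r)/J(r)$ has a finite limit $y$ as $|r|\to\infty$. In both cases $K$ may
have either sign. We call a state point {\it symmetric} if $K\equiv J/2$ and
$\mu=-\sum_rK(r)$. The model is then a site-diluted Ising model in zero field.

Let $\langle\cdot\rangle$ be the thermal average, $\langle f;f'\rangle$ the
thermal covariance, and let an overbar denote the average over the matrix. We
put $\rho_1(\mu)=\overline{\langle n_0\rangle}$ and
$G(r)=\overline{\langle n_0;n_r\rangle}=\rho_1\delta_{r,0}+\rho_1^2h_c(r)$. If
$N$ is the number of fluid particles in a cube $\Lambda$ of side $L\le\ell$, we
define
\begin{equation}
\chi_c(L)=\frac{\overline{\langle N;N\rangle}}{L^d},\quad
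\chi_b(L)=\frac{\overline{\langle N\rangle^2}
-\overline{\langle N\rangle}^{\,2}}{L^d},\quad
\Delta(a)=\rho_1(\mu+a)-\rho_1(\mu-a).
\end{equation}
Our main result is the following. {\it Around every state point $(T,\mu)$ with
$T>0$ that is not symmetric, there is a neighborhood in which}
\begin{subequations}
\label{main}
\begin{align}
\chi_c(L)&\le C\,[1+\Delta(a)/a],\qquad a=(g/L^d)^{1/2},\quad L^d\ge1/g,
\label{A}\\
\chi_c(L)&\le C\,[1+(\chi_b(L)/g)^{1/2}],\label{B}\\
\sum_rG(r)^2&\le C/g.\label{C}
\end{align}
\end{subequations}
{\it Here $g=g(\rho_0)>0$, and $C$ is independent of $L$, $\ell$ and $\rho_0$.
If $w_{01}\ge0$, one can take $g=\rho_0(1-\rho_0)$. In the short-range case
with $d=2$, the infinite-volume isotherm has no jump at such a point.} The
symmetric points must indeed be excluded. There
$\langle n_x\rangle=(1-\omega_x)/2$ and $\chi_b$ is bounded, whereas $\chi_c$
grows like $L^d$ in the ordered phase of the diluted magnet \cite{GL}.

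Equations (\ref{B}) and (\ref{C}) carry over to the fluid the argument that
Schwartz and Soffer gave for the RFIM \cite{SS}. The dimensional shift comes
from Eq.~(\ref{A}), of which we know no earlier proof even for the RFIM. The
closest statement is the bound $\nu/(\beta\delta)\ge2/d$, which Dahmen and
Sethna \cite{DS} obtained from a heuristic Harris-type argument. As they noted,
it is equivalent to $\overline\eta\le2\eta$ if the scaling relations of a
random-field fixed point are granted. We assume no such relations.

Our main tool is the Fortuin-Kasteleyn-Ginibre (FKG) inequality \cite{FKG}: in
a lattice gas with $J\ge0$ and arbitrary one-body fields,
$\langle f;f'\rangle\ge0$ for all increasing functions $f,f'$ of the $n_x$. As
in Ref.~\cite{CCFS}, we also use the fact that a bias of order $L^{-d/2}$ in
the disorder cannot be reliably detected in a volume $L^d$. The mechanism is
simplest for a ferromagnetic RFIM with independent Gaussian fields of mean $h$
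and variance $g$, in units of $k_BT$. Let $m(h)$ be its average magnetization
and $M$ the total spin in $\Lambda$. Adding $t$ to the mean of the fields in
$\Lambda$ multiplies their law by a factor $\Pi_t$ with
$\Pi_t\Pi_{-t}=\exp(-t^2L^d/g)$. Hence $\Pi_t+\Pi_{-t}\ge2e^{-1/2}$ for
$|t|\le a=(g/L^d)^{1/2}$. The $t$-derivative of the averaged $\langle M\rangle$
is $\overline{\Pi_t\langle M;M\rangle}$. We integrate it from $-a$ to $a$. By
FKG, shifting the fields outside $\Lambda$ as well can only increase the total
change of $\langle M\rangle$, so that
\begin{equation}
L^{-d}\,\overline{\langle M;M\rangle}\le
e^{1/2}\,\frac{m(h+a)-m(h-a)}{2a}.
\label{rfim}
\end{equation}
For the fluid, no such shift is available. A matrix particle removes bonds and
creates fields, and the sign of its net effect depends in general on its
surroundings. We shall therefore construct a local rearrangement of the matrix
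that acts as a field in every environment. Below, $c$ and $C$ denote positive
constants whose values may change from line to line.

We begin by comparing all the ways in which a fixed cube $B$, containing the
origin, can influence the rest of the system. Fix the matrix outside $B$, and
let $f$ be an increasing function of the outer variables $n_x$, $x\notin B$.
Put
\begin{equation}
u_x=\sum_{z\in B}J(x-z),\qquad X=\sum_{x\notin B}u_xn_x\le C,
\end{equation}
and let $\partial_x$ denote the increment when $n_x$ goes from 0 to 1. Take as
reference the outer fluid with all its interactions with $B$ removed. For any
content $\omega$ of $B$, summing over the fluid in $B$ multiplies the reference
weight by a factor $e^{U_\omega}$ with $|\partial_xU_\omega|\le(A-1)u_x$, where
$A=2+\sup|K|/J$. The same bound holds if one $n_z$, $z\in B$, is held fixed.

Let $[f]_{\pm A}$ be the averages obtained with the factors $e^{\pm AX}$, and
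put $I=[f]_A-[f]_{-A}$. If $|\partial_xU|\le Au_x$, then $e^{U+AX}$ is
increasing and $e^{U-AX}$ is decreasing. By FKG, the average of $f$ with the
factor $e^U$ then lies between $[f]_{-A}$ and $[f]_A$. It follows that, for all
contents $\omega,\omega'$ and all $z\in B$,
\begin{equation}
|\langle f\rangle_\omega-\langle f\rangle_{\omega'}|\le I,\qquad
\langle f;n_z\rangle_\omega\le I,\qquad
\langle f;X\rangle_\omega\le CI.
\label{up}
\end{equation}
For the second bound we compared $n_z=1$ with $n_z=0$, and for the third
$U_\omega+\ln(1+X)$ with $U_\omega$. Conversely,
$[f]_{\pm A}-\langle f\rangle_\omega
=\langle f;W\rangle_\omega/\langle W\rangle_\omega$ with
$W\propto e^{\pm AX-U_\omega}$. Normalized to 1 in the empty configuration, $W$
lies between two positive constants and satisfies $|\partial_xW|\le Cu_x$. Both
$CX+W$ and $CX-W$ are thus increasing, and FKG gives
\begin{equation}
I\le C\langle f;X\rangle_\omega .
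\label{down}
\end{equation}
The constants in Eqs.~(\ref{up}) and (\ref{down}) do not depend on $\mu$.

We call two contents $\omega^+,\omega^-$ of $B$ a {\it switch} if
$V=U_{\omega^+}-U_{\omega^-}$ satisfies
\begin{equation}
\partial_xV\ge c\,u_x
\label{switch}
\end{equation}
for all outer pores $x$ and all outer configurations of matrix and fluid. With
$e^V$ normalized like $W$, the function $e^V-cX$ is then increasing. Hence
$\langle f\rangle_+-\langle f\rangle_-
=\langle f;e^V\rangle_-/\langle e^V\rangle_-\ge c\langle f;X\rangle_-\ge cI$.
Together with Eqs.~(\ref{up}) and (\ref{down}) this yields
\begin{equation}
c\,\langle f;n_z\rangle_\omega\le\langle f\rangle_+-\langle f\rangle_-
\le C\,\langle f;X\rangle_\omega
\label{key}
\end{equation}
for every $z\in B$ and {\it every} content $\omega$. The upper bound holds for
all $\mu$.

If $K\le0$, a single site suffices for a switch. Taking a pore for $\omega^+$
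and a matrix particle for $\omega^-$ gives
$V=\ln(1+e^{\mu'+X})-\sum_xK(x)n_x$, where $\mu'=\mu+\sum_xK(x)\omega_x$ is
bounded, and Eq.~(\ref{switch}) is immediate. We now show that a switch exists
at every state point that is not symmetric.

Consider a finite set $S$ of pores, or cavity, in an otherwise full infinite
matrix. A one-site cavity has occupancy $\theta$, with
$\theta/(1-\theta)=\exp[\mu+\sum_rK(r)]$. We claim that, away from symmetric
points, there is a cavity whose sites all have occupancy greater than $\theta$,
or all less than $\theta$. Suppose not. The weight of any cavity is that of
independent sites of occupancy $\theta$, multiplied by the pair factors
$\exp[J(x-z)n_xn_z-K(x-z)(n_x+n_z)]$. The two sites of a cavity $\{x,z\}$ have
equal occupancies, which must then be $\theta$. Each pair factor is therefore
proportional to $1+\kappa_{xz}\phi_x\phi_z$, where $\phi=n-\theta$. Moreover,
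$\kappa_{xz}>0$ if $J(x-z)>0$, and $\kappa_{xz}=0$ otherwise.

Now let $S$ be a shortest cycle in the graph of bonds with $J>0$. It exists
because $d\ge2$, and it has no chord. We expand the product of its pair
factors, as in the loop expansion around a Bethe solution \cite{CC}. Every
nonempty proper subset of the bonds has at least two end points, so only the
whole cycle contributes to $\langle\phi_z\rangle$. For every $z\in S$ we
obtain, up to a positive normalization,
\begin{equation}
\langle n_z\rangle-\theta\;\propto\;
(1-2\theta)\,[\theta(1-\theta)]^{|S|}\prod_{\rm bonds}\kappa .
\end{equation}
Our supposition thus forces $\theta=1/2$, that is, $\mu=-\sum_rK(r)$. A
two-site cavity is then half filled only if its empty and full states have the
same weight, which means $K=J/2$. The point is symmetric, and the claim is
proved.

In the short-range case we attach such a cavity to the outside as a dead end.
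Choose a linear form $\lambda$ that is injective on ${\mathbb Z}^d$, and let
$v$ maximize it on the support of $J$. Translate $S$ so that $\lambda$ is
minimal on $S$ at the origin. For $z\in S\setminus\{0\}$ and $k\ge1$ we have
$\lambda(z+kv)>\lambda(v)$, so $z$ interacts with no site of the chain
$-v,-2v,\dots$. Let $Q$ be a cube containing all sites within distance $R$ of
$S$, and let $B$ be $Q$ with $R$ more layers. In the first content, the pores
are the shell $B\setminus Q$, the part of the chain in $Q$, and $S$. The second
content differs only in that $S\setminus\{0\}$ is filled with matrix.

After the sum over the fluid in $S\setminus\{0\}$, the two weights differ by a
constant times $e^{bn_0}$. The same factor relates the isolated cavities $S$
and $\{0\}$, in which the origin has different occupancies, so $b\ne0$. Calling
$\omega^+$ the content with the larger field at the origin, we have
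\begin{equation}
e^V\propto1+(e^{|b|}-1)\,\langle n_0\rangle_-^{\rm out},
\end{equation}
where the superscript means that the outer variables are fixed. An outer pore
with $u_x>0$ attracts a site of the shell, and this site is joined to the
origin by a path of pores with $J>0$. Filling that outer pore therefore
strictly increases $\langle n_0\rangle_-^{\rm out}$ \cite{strict}. Only the
finitely many configurations within distance $R$ of $B$ matter, which proves
Eq.~(\ref{switch}).

In the long-range case no chain is needed. There is a cavity $S$ whose
occupancies all lie strictly on one side of $y$: a single site if
$\theta\ne y$, and the cavity found above if $\theta=y$. Let $B$ be a large
cube around $S$, filled with matrix either entirely or except for $S$. Treat
the outer $n_x$ as variables in $[0,1]$. The difference of the two functions
$U$ then has the $n_x$-derivative
\begin{equation}
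\sum_{z\in S}J(x-z)\Big[\langle n_z\rangle^{\rm out}
-\frac{K(x-z)}{J(x-z)}\Big].
\end{equation}
As $B$ grows, $\langle n_z\rangle^{\rm out}$ tends to its value in the isolated
cavity, uniformly in the outer configuration, and $K/J$ tends to $y$. For a
large fixed $B$ the brackets thus have a common sign and stay away from zero.
Since $u_x\le CJ(x-z)$, Eq.~(\ref{switch}) follows. In all cases, by
continuity, the same switch works in a neighborhood of the state point. Its
construction does not involve $\rho_0$.

We can now average over the matrix. For a function $F$ of the matrix, let
$D_zF$ be its change when the content of $B_z=B+z$ goes from $\omega^-$ to
$\omega^+$, and let $X_z$ be the function $X$ of this box. We apply
Eq.~(\ref{key}) to the number of particles in $\Lambda\setminus B_z$, which
differs from $N$ by at most $|B|$. This gives, for every matrix configuration,
\begin{equation}
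c\,\langle N;n_z\rangle-C\le D_z\langle N\rangle\le C+C\,\langle N;X_z\rangle .
\label{DN}
\end{equation}
Each box meets fewer than $2^d|B|$ others. The lattice therefore splits into at
most $2^d|B|$ classes, within each of which the boxes are disjoint. Let $Z$ be
the intersection of $\Lambda$ with the class that contributes most to
$\overline{\langle N;N\rangle}$. Then
\begin{equation}
Y\equiv\sum_{z\in Z}\langle N;n_z\rangle\ge0,\qquad
\overline Y\ge cL^d\chi_c(L).
\label{Y}
\end{equation}
Let $qp$ and $q(1-p)$ be the probabilities of the contents $\omega^+$ and
$\omega^-$, and put
\begin{equation}
s=p(1-p),\qquad g=q^2s .
\end{equation}
For the one-site switch, $q=1$ and $g=\rho_0(1-\rho_0)$.

Let $\psi_z$ equal $1-p$ if $B_z$ contains $\omega^+$, $-p$ if it contains
$\omega^-$, and $0$ otherwise. Within a class these variables are independent,
with mean zero and variance $qs$, and
$\overline{F\psi_z}=qs\,\overline{D_zF}$. Since $qs\ge g$, Bessel's inequality
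gives
\begin{equation}
\overline{F^2}-\overline F^{\,2}\ge
g\sum_{z\in{\rm class}}\big(\overline{D_zF}\big)^2 .
\end{equation}
For $F=\langle N\rangle$, the Cauchy-Schwarz inequality and Eqs.~(\ref{DN}) and
(\ref{Y}) yield $c\chi_c-C\le(\chi_b/g)^{1/2}$, which is Eq.~(\ref{B}). For
$F=\langle n_0\rangle$, Eq.~(\ref{key}) gives $\overline{D_zF}\ge cG(z)$,
except for the $|B|$ boxes that contain the origin. Summing over the classes
proves Eq.~(\ref{C}).

To prove Eq.~(\ref{A}), we replace $p$ by $p_t=pe^t/(1-p+pe^t)$ in each box
$B_z$, $z\in Z$, and leave the probabilities of all other contents unchanged.
Let $E_t$ be the new average and $\Pi_t$ its density with respect to the
original one. Then
\begin{equation}
\partial_tE_tF=q\,p_t(1-p_t)\sum_{z\in Z}E_tD_zF,
\label{russo}
\end{equation}
and $s/e\le p_t(1-p_t)\le es$ for $|t|\le1$. Put
$\Phi(t,\mu)=E_t\langle N\rangle$. In the manner of Aizenman and Grimmett
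\cite{AG}, we compare its two partial derivatives. Since the boxes are
disjoint, the coefficient of each $n_x$ in $\sum_{z\in Z}X_z$ is at most
$\sum_rJ(r)$. The upper bound in Eq.~(\ref{DN}) and FKG thus give, for all
$\mu$ and $|t|\le1$,
\begin{equation}
\partial_t\Phi\le C_1qs\,(L^d+\partial_\mu\Phi),
\label{diff}
\end{equation}
with a constant $C_1\ge1$. Let $\tau=a/(C_1qs)$. The conditions in
Eq.~(\ref{A}) imply $a\le g$, so that $\tau\le1$, and also $s\tau^2L^d\le1$.
Integrating Eq.~(\ref{diff}) along the segments from $(0,\mu+a)$ to
$(\tau,\mu)$ and from $(-\tau,\mu)$ to $(0,\mu-a)$, we find
\begin{equation}
\Phi(\tau,\mu)-\Phi(-\tau,\mu)\le L^d\,[\Delta(a)+2a].
\label{upper}
\end{equation}
On the other hand, each box contributes to $\Pi_t\Pi_{-t}$ either a factor $1$
or a factor $[1+2s(\cosh t-1)]^{-1}\ge e^{-2st^2}$. For $|t|\le\tau$ we
therefore have $\Pi_t+\Pi_{-t}\ge2/e$ in every configuration, and
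$E_tY+E_{-t}Y\ge2\overline Y/e$. Inserting the lower bound of Eq.~(\ref{DN}) in
Eq.~(\ref{russo}) and integrating, we obtain
\begin{equation}
\Phi(\tau,\mu)-\Phi(-\tau,\mu)\ge aL^d\,[c\chi_c(L)-C].
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) prove Eq.~(\ref{A}) \cite{matrices}.

For $d=2$ and short-range forces, the switch also makes the argument of
Aizenman and Wehr \cite{AW} available. Here we work on the infinite lattice,
allow constants to depend on $\rho_0$, and take for $Z$ the part in $\Lambda$
of a sublattice with disjoint boxes. Enlarge $\Lambda$ by a fixed margin so
that it contains all sites within distance $R$ of these boxes. Let $\uparrow$
and $\downarrow$ refer to the fluid in this region with all exterior pores full
or empty. By FKG, $\langle n_z\rangle^\uparrow-\langle n_z\rangle^\downarrow$
decreases to a limit $j_z(\omega)\ge0$ as the region grows, and the jump of
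$\rho_1$ at $\mu$ is at most $j=\overline{j_z}$. The two partition functions
differ by boundary terms only, so $F=\ln(\Xi^\uparrow/\Xi^\downarrow)$ obeys
$|F|\le CL$. Increasing functions have larger averages in the state $\uparrow$,
and thus
\begin{equation}
D_zF=\ln\frac{\langle e^V\rangle_-^\uparrow}{\langle e^V\rangle_-^\downarrow}
\ge c\,\big(\langle X_z\rangle_-^\uparrow-\langle X_z\rangle_-^\downarrow\big)
\ge c\,j_z(\omega).
\end{equation}
The last step holds for any content of $B_z$. Indeed
$\langle n_z\rangle_\omega$, unless it vanishes, is a ratio
$\langle W\rangle_-/\langle W'\rangle_-$, where $W$ and $W'$ lie between
positive constants and have increments at most $Cu_x$ in modulus. By the
ergodic theorem, $|Z|^{-1}\sum_{z\in Z}j_z\to j$ in probability. For fixed $k$
this remains true under $E_t$, uniformly in $0\le t\le k/L$, because
$\overline{\Pi_t^2}\le\exp(Ct^2L^2)$ stays bounded. Integrating
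Eq.~(\ref{russo}) up to $t=k/L$ gives $cjkL\le CL$ for large $L$. Since $k$ is
arbitrary, $j=0$. This completes the proof of the main result.

We turn to the critical exponents. Being uniform in $\ell$, Eqs.~(\ref{main})
hold in the thermodynamic limit. Consider a critical point that is not
symmetric, at which $\chi_c(L)\sim L^{2-\eta}$,
$\chi_b(L)\sim L^{4-\overline\eta}$ and $\Delta(a)\sim a^{1/\delta}$, with
$\eta<2$ and $\delta>1$. Logarithmic factors are allowed. Equation (\ref{B})
gives $\overline\eta\le2\eta$. It also shows that
$\Gamma(0)=\chi_b(\infty)/\chi_c(\infty)^2\ge cg$ wherever the correlations are
summable and the compressibility is large. The accidental cancellation left
open in Ref.~\cite{TRKT} therefore does not occur in this model. Equation
(\ref{A}) gives
\begin{equation}
2-\eta\le\frac d2\,\frac{\delta-1}{\delta},
\label{BG}
\end{equation}
and Eq.~(\ref{rfim}) gives the same result for the RFIM. This is the
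Buckingham-Gunton inequality $2-\eta\le d(\delta-1)/(\delta+1)$ of pure
ferromagnets \cite{BG}, with $d$ replaced by $d-(2-\eta)$. For the
Ornstein-Zernike values $\eta=0$ and $\eta=2-\sigma$, one recovers the shifts
$d\to d-2$ and $d\to d-\sigma$ of Ref.~\cite{PRST}. Equation (\ref{BG}) then
requires
\begin{equation}
d>4,\quad\delta\ge\frac d{d-4},\qquad\mbox{respectively}\qquad
d>2\sigma,\quad\delta\ge\frac d{d-2\sigma}.
\end{equation}
These lower bounds are the non-classical MSA values of $\delta$. In particular,
the mean-field value $\delta=3$ is then impossible for $d<6$, respectively
$d<3\sigma$.

Away from the critical point, let $\xi$ be the smallest $L$ for which
$\chi_c(L)\ge\chi_c(\infty)/2$. Because $G\ge0$, a diverging $\xi$ is at most a
constant times the second-moment correlation length, so the following bounds
apply to that length too. We use Eq.~(\ref{A}) with $L=\xi$, so that
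$a\sim\xi^{-d/2}$. On the critical isotherm, let
$\chi_c(\infty)\sim|\mu-\mu_c|^{1/\delta-1}$ and
$\xi\sim|\rho_1-\rho_{1c}|^{-\epsilon}$. If $\epsilon<2\delta/d$, then $a$
exceeds $|\mu-\mu_c|$ by a power. Hence $\Delta(a)/a\sim a^{1/\delta-1}$ is
much smaller than $\chi_c(\infty)$, in contradiction with Eq.~(\ref{A}).

The same reasoning applies on the critical isochore if the equation of state
has Widom's scaling form. We need only its consequences
$\gamma=\beta(\delta-1)$ and $\Delta(a)\le C(|T-T_c|^\beta+a^{1/\delta})$. If
$d\nu<2\beta\delta$, the second term dominates, and $\Delta(a)/a$ is much
smaller than $|T-T_c|^{-\gamma}$. We conclude that
\begin{equation}
d\epsilon\ge2\delta,\qquad (d-\gamma/\nu)\,\nu\ge2\beta+\gamma .
\label{hyper}
\end{equation}
The second inequality is one half of the modified hyperscaling relation,
obtained here without any scaling ansatz for $h_b$. For $4<d\le6$, the MSA
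gives $\beta=1/2$, $\nu=1/(d-4)$ and $\epsilon=\gamma=2/(d-4)$ \cite{PRST},
which turn both inequalities into equalities.

Some conclusions do not even require that exponents exist. At the critical
point of the bulk n.n.\ lattice gas, $\sum_rG(r)^2=\infty$ for $d=3,4$
\cite{DCP}. Equation (\ref{C}) forbids this at every point that is not
symmetric, however dilute the matrix. For $d=5$, the bulk critical point has
$G(r)\ge c|r|^{-3}$ \cite{DCP} and $\Delta(a)\le Ca^{1/3}$ \cite{AF}. These two
laws cannot both survive, since Eq.~(\ref{A}) would give $L^2\le CL^{5/3}$.
Furthermore, the overlap $\ell^{-d}\sum_xn_xn'_x$ of two fluid replicas has an
average thermal variance of at most
$2\chi_c(\ell)/\ell^d\le C(g\ell^d)^{-1/2}$, because
$\langle n_xn_z\rangle^2-\langle n_x\rangle^2\langle n_z\rangle^2
\le2\langle n_x;n_z\rangle$. In this sense replica symmetry is unbroken, even
at the critical point, as it is in the RFIM \cite{KRZ}.

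Equation (\ref{A}) also bounds the crossover length in a dilute matrix with
$w_{01}\ge0$, for which $g\simeq\rho_0$. Suppose that the bulk exponents obey
$2-\eta_0=d(\delta_0-1)/(\delta_0+1)$, as expected for $d=3$. The bulk laws
$\chi_c\ge cL^{2-\eta_0}$ and $\Delta(a)\le Ca^{1/\delta_0}$ can then hold at
the scales $L$ and $a$ of Eq.~(\ref{A}) only while $\rho_0L^{2-\eta_0}\le C$.
This is the crossover scale predicted for a random field of variance $\rho_0$
\cite{N}, although the matrix may act by excluded volume alone.

In summary, for the lattice fluids considered here, hole-particle symmetry is
the only way to avoid a random field. Wherever it is absent, the
Schwartz-Soffer inequality and a dimensionally shifted Buckingham-Gunton
inequality hold at any porosity, and the upper critical dimension for
short-range forces is at least six. These results are inequalities. They do not
establish that a critical point exists, nor that its exponents are equal to
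those of the RFIM. They also rely on the FKG property, and extending them to a
continuum fluid with hard cores will require another idea.

\begin{thebibliography}{99}
\bibitem{strict} In a finite lattice gas with $J\ge0$, two sites joined by a
path of bonds with $J>0$ have strictly positive covariance. To see this,
condition on all sites off a shortest such path. By FKG, the covariance is at
least the average of the conditional covariance. The latter is the end-to-end
covariance of an open chain with positive couplings and finite fields, which is
positive.
\bibitem{matrices} Independence of the matrix sites is not essential if the
constants may depend on the matrix law. (i) For an equilibrium matrix with
bounded finite-range interactions, critical or not, take the boxes of a class
farther apart than the range and condition on the matrix outside them. Their
contents are then independent, with $q$ and $s$ bounded below, and the proof of
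Eqs.~(\ref{main}) goes through. (ii) Tile the lattice with large cubes $B$,
each holding independently exactly $\lfloor\rho_0|B|\rfloor$ randomly placed
matrix particles. The matrix structure factor then vanishes at $k=0$, and the
MSA, in which $c_b=0$, predicts $\Gamma(0)=0$. For short-range forces, build
the dead end in a tile, with $Q$ the tile minus its $R$ outer layers. Equalize
the particle numbers of the two contents with isolated one-site cavities, which
do not affect $\partial_xV$. Then reach the prescribed number by opening
further pores, common to both contents and out of range of $S$ and of these
cavities. The result is still a switch. Equations (\ref{A}) and (\ref{B})
follow as before when $\Lambda$ is a union of tiles, with one box per tile and
$Y=\langle N;N\rangle$. The random field thus survives even in this
hyperuniform matrix.
\end{thebibliography}

\end{document}
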